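\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ann}{ann}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\m}{\mathfrak m}

\title{Hilbert Polynomials for Ext without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of a commutative Noetherian ring $R$, and let $M$, $N$ be $R$-modules, with $N$ finitely generated. Suppose that $V(I)\cap\Supp M\cap\Supp N$ is a finite set of maximal ideals, at which the $(i-1)$-st and $i$-th Bass numbers of $M$ are finite. Theodorescu proved that the length of $\Ext^i_R(N/I^nN,M)$, if finite, is a polynomial in $n$ for $n\gg0$. We give a short proof that uses only chain conditions and elementary properties of $\Ext$. His degree estimate is recovered as well.
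\end{abstract}

\maketitle

\section*{Introduction}

In what follows, $R$ denotes a commutative Noetherian ring and $I=(a_1,\dots,a_r)$ an ideal. The $R$-module $N$ is finitely generated, the $R$-module $M$ need not be, and $\lambda$ denotes length over $R$.

Kodiyalam \cite{Kod} extended the classical theory of Hilbert--Samuel polynomials to $\Tor_i(M,N/I^nN)$ and $\Ext^i(M,N/I^nN)$, for finitely generated $M$ with $\lambda(M\otimes N)<\infty$. With the powers of $I$ in the first variable, Kirby \cite{Kir2} treated the first nonvanishing $\Ext^i(R/I^n,M)$. The general result for $\Ext^i(N/I^nN,M)$, stated in the abstract, is due to Theodorescu \cite[Theorem 5]{T}.

His proof has two stages. In the first, he localizes, takes the torsion subcomplex of a minimal injective resolution of $M$, and passes by Matlis duality to a complex over the completion. In the second, repeated use of the Artin--Rees lemma puts the homology in the form $(U+I^nV)/I^nW$ and reduces its length to classical Hilbert and Hilbert--Samuel functions. The second stage has since been extended to covariant coherent functors by Banda and Melkersson \cite{BM} and by Dey et al.\ \cite{DGPPS}. To apply such results to $\Ext^i(-,M)$ one still needs the first stage; see \cite[Section 3]{P} for a recent use of it.

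Here we prove the theorem without either stage (Theorem 4). The proof needs no minimal injective resolution, duality, completion, Artin--Rees lemma or Hilbert--Samuel polynomial, and no reduction to the local case. A short Noetherian induction (Proposition 3) shows that
\[
\bigoplus_n\Ext^j_R(I^nN/I^{n+1}N,M),\qquad j=i-1,\ i,
\]
is Artinian over a polynomial ring, the base case being exactly the hypothesis on Bass numbers. By the long exact sequence, the first difference of $\lambda(\Ext^i_R(N/I^nN,M))$ is then a difference of Hilbert functions of two Artinian modules.

Lemmas 1 and 2 are known, and are due to Melkersson \cite{Mel} and Kirby \cite{Kir1}. We include their proofs, so that the whole argument can be seen. Artinian graded modules play a similar role in the study of graded local cohomology, for instance in \cite{BRS}. Comparing consecutive powers is a standard device; Ghosh and Puthenpurakal \cite{GP} use it in their short proof of a theorem on associated primes of the covariant functors. The module structure we put on $\bigoplus_n\Ext^i_R(N/I^nN,M)$ appears in \cite[Section 8]{P}. There the Matlis dual is shown to be finitely generated, by an induction using superficial elements, when $R$ is complete Cohen--Macaulay, $N$ is perfect, $\lambda(N/IN)<\infty$ and $i=\dim R+1$.

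After the theorem we derive the three corollaries that accompany it in \cite{T}, including the degree estimate. We close by locating the step that fails in Theodorescu's example of non-polynomial growth.

\section*{Preliminaries}

Let $A=R[x_1,\dots,x_r]$ be the polynomial ring with its standard grading. Call an $A$-module \emph{cograded} if it is a direct sum $H=\bigoplus_{n\in\mathbb Z}H_n$ of $R$-submodules with $x_tH_n\subseteq H_{n-1}$ for all $t$ and $n$. The first lemma is the principal case of \cite[Theorem 1.3]{Mel}.

\begin{lemma}
Let $H$ be an $A$-module and $x\in A$. If $(0:_Hx)$ is Artinian and each element of $H$ is killed by a power of $x$, then $H$ is Artinian.
\end{lemma}

\begin{proof}
Let $U_1\supseteq U_2\supseteq\cdots$ be submodules of $H$. The modules $W_{p,s}=x^sU_p\cap(0:_Hx)$, $s\ge0$, decrease in both indices. Choose a minimal one, $W_{a,b}$. Then $W_{p,s}=W_{a,s}$ for all $p\ge a$ and $s\ge b$. After enlarging $a$, this also holds for the finitely many $s<b$.

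Let $p\ge a$. We show by induction on $s$ that every $y\in U_a$ with $x^sy=0$ lies in $U_p$, the case $s=0$ being trivial. If $x^{s+1}y=0$, then $x^sy\in W_{a,s}=W_{p,s}$, so $x^sy=x^sz$ with $z\in U_p$. By induction $y-z\in U_p$, so $y\in U_p$. Hence $U_p=U_a$.
\end{proof}

\begin{lemma}
If $H$ is an Artinian cograded $A$-module and $\lambda(H_n)<\infty$ for $n\gg0$, then $\lambda(H_n)$ is a polynomial in $n$ for $n\gg0$.
\end{lemma}

\begin{proof}
Induct on $r$. If $r=0$, the $H_n$ are submodules, so only finitely many are nonzero. If $r>0$, then $H'=(0:_Hx_r)$ and $H''=H/x_rH$ are Artinian and cograded over $R[x_1,\dots,x_{r-1}]$. The exact sequence
\[
0\longrightarrow H'_{n+1}\longrightarrow H_{n+1}\xrightarrow{\ x_r\ }H_n\longrightarrow H''_n\longrightarrow0
\]
and the induction hypothesis show that $\lambda(H_{n+1})-\lambda(H_n)$ is eventually polynomial. Hence so is $\lambda(H_n)$.
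\end{proof}

For a graded $A$-module $G$, put
\[
\E^j(G)=\bigoplus_n\Ext^j_R(G_n,M).
\]
The maps $x_t\colon G_{n-1}\to G_n$ make this a cograded $A$-module, and shifting $G$ only renumbers its components. By naturality, a short exact sequence of graded $A$-modules gives an $A$-linear long exact sequence of the modules $\E^j$.

For a maximal ideal $\m$, the $j$-th Bass number of $M$ is $\mu^j(\m,M)=\lambda(\Ext^j_R(R/\m,M))$. It is zero for $j<0$. This agrees with the definition used in \cite{T}, by \cite[Theorem 18.7]{Mat}.

\begin{proposition}
Let $\cS$ be a finite set of maximal ideals, and $j$ an integer with $\mu^j(\m,M)<\infty$ for all $\m\in\cS$. If $G$ is a finitely generated graded $A$-module with $\Supp_RG\cap\Supp M\subseteq\cS$, then $\E^j(G)$ is an Artinian $A$-module.
\end{proposition}

\begin{proof}
By Noetherian induction, we may assume the conclusion for every proper graded quotient of $G$. Let $J=\bigcap_{\m\in\cS}\m$. If $J$ and all the $x_t$ kill $G$, then $G$ is finitely generated over $R/J=\prod_{\m\in\cS}R/\m$. It is then a finite direct sum of modules $R/\m$ with $\m\in\cS$, so $\E^j(G)$ has finite length.

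Otherwise, choose $x\in J\cup\{x_1,\dots,x_r\}$ with $xG\ne0$. In the exact sequence
\[
\E^j(G/xG)\longrightarrow\E^j(G)\longrightarrow\E^j(xG)
\]
the first term is Artinian. If $(0:_Gx)\neq0$, then $xG$ is, up to shift, a proper quotient of $G$. So the last term is Artinian too, and we are done.

If $(0:_Gx)=0$, the isomorphism $x\colon G\to xG$ identifies the second map with multiplication by $x$ on $\E^j(G)$, which therefore has Artinian kernel. By Lemma 1, it remains to see that each element of $\E^j(G)$ is killed by a power of $x$. For $x=x_t$ this holds because $G_n=0$ for $n\ll0$. For $x\in J$, note that $G_n$ is finitely generated over $R$, so that $\Ext^j_R(G_n,M)$ commutes with localization. Its support thus lies in $\Supp G_n\cap\Supp M\subseteq\cS\subseteq V(x)$, as required.
\end{proof}

\section*{The main result}

The following is \cite[Theorem 5]{T}.

\begin{theorem}
Let $N$ be a finitely generated $R$-module and $M$ any $R$-module such that $\cS=V(I)\cap\Supp M\cap\Supp N$ is a finite set of maximal ideals. Fix $i\ge0$, and suppose that $\mu^{i-1}(\m,M)$ and $\mu^i(\m,M)$ are finite for all $\m\in\cS$. If $H_n=\Ext^i_R(N/I^nN,M)$ has finite length for $n\gg0$, then $\lambda(H_n)$ is a polynomial in $n$ for $n\gg0$.
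\end{theorem}

\begin{proof}
Make $G=\bigoplus_{n\ge0}I^nN/I^{n+1}N$ and $L=\bigoplus_{n\ge0}N/I^nN$ into graded $A$-modules, with $x_t$ acting from degree $n$ to degree $n+1$ as multiplication by $a_t$. Then $G$ is finitely generated and $\Supp_RG\subseteq V(I)\cap\Supp N$. By Proposition 3, $\E^{i-1}(G)$ and $\E^i(G)$ are Artinian.

Put $H=\E^i(L)=\bigoplus_n H_n$. The natural exact sequence $0\to G\to L(1)\to L\to0$ gives an exact sequence of $A$-modules
\[
\E^{i-1}(G)\longrightarrow H\xrightarrow{\ u\ }H\longrightarrow\E^i(G),
\]
where $u\colon H_n\to H_{n+1}$ is induced by $N/I^{n+1}N\to N/I^nN$. Thus $K=\ker u$ and $Q=\operatorname{coker}u$ are Artinian cograded modules. For $n\gg0$ their components $K_n\subseteq H_n$ and $Q_n=H_n/uH_{n-1}$ have finite length, and
\begin{equation}\label{diff}
\lambda(H_{n+1})-\lambda(H_n)=\lambda(Q_{n+1})-\lambda(K_n).
\end{equation}
By Lemma 2 the right side is eventually polynomial. Hence so is $\lambda(H_n)$.
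\end{proof}

We turn to Corollaries 6, 7 and 8 of \cite{T}, keeping the notation of this proof.

\begin{corollary}
The length of $\Ext^i_R(N/I^nN,M)$ is eventually polynomial in each of the following cases.
\begin{enumerate}
\item[(a)] $M$ is finitely generated and $R/(I+\ann M+\ann N)$ is Artinian. Here the length is finite for all $i$ and $n$.
\item[(b)] $M$ is Artinian and the length is finite for $n\gg0$.
\item[(c)] $(R,\m)$ is complete local, $M$ is Matlis reflexive, $\cS=\{\m\}$, and the length is finite for $n\gg0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $\cS$ is a finite set of maximal ideals. The vector space $\Ext^j_R(R/\m,M)$ is a subquotient of a finite direct sum of copies of $M$. So it is Noetherian, Artinian or Matlis reflexive, respectively, and hence finite-dimensional. In (a), $H_n$ is finitely generated and supported in $\cS$, so it has finite length. Now apply Theorem 4.
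\end{proof}

The degree estimate is stated in terms of a Matlis dual, so duality enters at this point, though only in the last step of the proof. For $(R,\m)$ local, write $(-)^\vee$ for the Matlis dual and $\ell_N(I)=\dim\bigoplus_nI^nN/\m I^nN$ for the analytic spread of $I$ on $N$. The zero polynomial has degree $-1$, and the zero module has dimension $-1$.

\begin{corollary}
Let $(R,\m)$ be local, $M$ finitely generated, and $I+\ann M+\ann N$ an $\m$-primary ideal. Let $\cC$ be a minimal injective resolution of $M$, and let $U$ be the $i$-th homology module of $\Gamma_\m(\cC)^\vee\otimes N$. Then
\[
\dim_{\widehat R}U\ \le\ \deg\lambda(\Ext^i_R(N/I^nN,M))\ \le\ \max\{\dim_{\widehat R}U,\ \ell_N(I)-1\}.
\]
In particular, the degree equals $\dim_{\widehat R}U$ whenever $\dim_{\widehat R}U\ge\ell_N(I)-1$.
\end{corollary}

\begin{proof}
All $H_n$ have finite length. Let $D=\varinjlim(H_n,u)$, and let $T_n$ and $D_n$ be the kernel and image of $H_n\to D$. We estimate these separately.

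If $Y$ is an Artinian cograded module, then $(0:_Y(x_1,\dots,x_r))$ is Artinian over $R$. So its components of index greater than some $c\ge0$ vanish. Applying one variable at a time, we get
\begin{equation}\label{socle}
A_{n-c}\,y\ne0\qquad\text{whenever }n\ge c\text{ and }0\ne y\in Y_n.
\end{equation}

\emph{The kernels.} Take $Y=K$. As a quotient of $\E^{i-1}(G)$, it is a module over $B=A/\ann_AG$. By \eqref{socle}, $K_n$ embeds in $\Hom_R(B_{n-c},K_c)$ for $n\ge c$, so
\[
\lambda(K_n)\le\lambda(K_c)\,\lambda(B_{n-c}/\m B_{n-c}).
\]
The right side is eventually a polynomial of degree at most $\ell_N(I)-1$, since $\dim B/\m B=\dim G/\m G=\ell_N(I)$. The descending submodules $K\cap u^sH$ of the Artinian module $K$ have intersection zero, because $H_n=0$ for $n\le0$. So one of them is zero, that is, $\ker u^{s+1}=\ker u^s$ for some $s$. Therefore $T_n=H_n\cap\ker u^s$, and
\begin{equation}\label{kernels}
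\lambda(T_n)\le\lambda(K_n)+\dots+\lambda(K_{n+s-1}).
\end{equation}

\emph{The images.} Since $ux_t=a_t$ on $H$, we have $ID_n\subseteq D_{n-1}$, and $Y=\bigoplus_nD_n/D_{n-1}$ is a quotient of $Q$, with $x_t$ acting as $a_t$. Take $c$ as in \eqref{socle} for this $Y$. An element $y\in D\setminus D_{n+c}$ lies in $D_p\setminus D_{p-1}$ for some $p>n+c$. Then $I^{p-c}y\ne0$, so $I^ny\ne0$. Thus
\begin{equation}\label{images}
D_n\subseteq(0:_DI^n)\subseteq D_{n+c}\qquad(n\ge0).
\end{equation}

\emph{The limit.} The terms of $\cC$ are supported in $\Supp M$. So the image of a map from $N$ to one of them is killed by a power of $I$ if and only if it is killed by a power of $\m$. Hence $D$ is the $i$-th cohomology module of
\[
\varinjlim\Hom_R(N/I^nN,\cC)=\Hom_R(N,\Gamma_\m(\cC)).
\]
For finitely generated $X$, the natural map $Z^\vee\otimes X\to\Hom_R(X,Z)^\vee$ is an isomorphism, since both sides are right exact in $X$ and agree for $X=R$. It follows that $D^\vee\cong U$ and $(0:_DI^n)^\vee\cong U/I^nU$.

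Now $\Gamma_\m(\cC)^\vee$ consists of finite free $\widehat R$-modules, so $U$ is finitely generated over $\widehat R$. By \eqref{images}, $g(n)=\lambda(U/I^nU)$ is finite and
\[
g(n-c)\le\lambda(H_n)\le g(n)+\lambda(T_n)\qquad(n\ge c).
\]
The Hilbert--Samuel function $g$ is eventually a polynomial of degree $\dim_{\widehat R}U$ \cite[Theorem 13.4]{Mat}. Together with \eqref{kernels}, this gives both bounds.
\end{proof}

For $N=R$ we have $U=H^i_\m(M)^\vee$, whose dimension is at most $\dim R/\ann H^i_\m(M)$. If also $M=R$ is Cohen--Macaulay of dimension $d$ and $i=d$, then $U$ is the canonical module of $\widehat R$, and the degree is $d$. These are the special cases listed in \cite[Corollary 7]{T}.

\begin{corollary}
Under the hypotheses of Theorem 4, let $X$ be a finitely generated $R$-module and $j\ge0$. Then $\Tor_j^R(X,H_n)$ and $\Ext^j_R(X,H_n)$ have finite length whenever $H_n$ does, and their lengths are polynomials in $n$ for $n\gg0$.
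\end{corollary}

\begin{proof}
Resolve $X$ by finite free modules. Each functor $\Phi$ of the form $\Tor^R_q(X,-)$ or $\Ext^q_R(X,-)$ is then seen to commute with direct sums, and to preserve both Artinian $A$-modules and $R$-modules of finite length. The long exact sequences of
\[
0\to K\to H\to uH\to0\qquad\text{and}\qquad0\to uH\to H\to Q\to0
\]
show that both maps $\Phi(H)\to\Phi(uH)\to\Phi(H)$ have Artinian kernel and cokernel. Hence so does their composite $\Phi(u)$. Apply \eqref{diff} and Lemma 2 with $\Phi(u)$ in place of $u$.
\end{proof}

\section*{An Example}

Theodorescu \cite{T} showed that the support condition cannot be dropped, by taking $M=N=R=k[[X^2,XY,Y^2]]$ for a field $k$, with $I=(X^2,XY)$ and $i=2$. Let us see what happens to \eqref{diff} in this case.

By his computation, $H_n^\vee\cong H^0_\m(R/I^n)$ has as a basis the monomials $X^aY^b$ of even degree with $a\ge n$ and $a+b<2n$. The dual of $u$ is the natural map $H^0_\m(R/I^{n+1})\to H^0_\m(R/I^n)$. Its kernel has as a basis the monomials with $a\ge n+1$ and $a+b=2n$. Its cokernel has as a basis those of even degree with $a=n$ and $b<n$. Thus
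\[
\lambda(Q_{n+1})=n,\qquad\lambda(K_n)=\lfloor n/2\rfloor,
\]
and \eqref{diff} gives his formula $\lambda(H_n)=\lfloor n^2/4\rfloor$. The cokernel of $u$ still grows polynomially. The failure comes entirely from the kernel $K$, which by Lemma 2 cannot be Artinian.

\end{document}
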